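\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact ordering and optimal bounds for the ground-state energy of strongly paired fermions with energy-dependent interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the exact ground-state energy of strongly paired fermions depends on the scattering phase shift in the effective field theory of Hu \emph{et al.} (arXiv:1907.12527), which was solved there at the Gaussian level. We treat every phase shift for which this theory has a Hermitian Hamiltonian, in two and three dimensions and at any coupling. The difference between the grand potentials of two such theories is the difference between their functions $k\cot\delta$, integrated against a positive measure on pair energies below twice the chemical potential. Ordered phase-shift functions therefore give ordered equations of state. In particular, truncation at the effective range never underestimates the energy. From the first $2n+2$ effective-range coefficients and a lower bound on the nearest singularity, we construct two models with finitely many channels whose exact energies enclose that of the full theory. These bounds are optimal and nested, and we prove their convergence. Near unitarity, we locate the momentum at which the gas probes an arbitrary phase shift of this class, and we fix the sign of the effective-range truncation error under dark-state optical control.
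\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A two-component Fermi gas with resonant attraction is a superfluid that evolves smoothly from Bardeen-Cooper-Schrieffer (BCS) pairing to a condensate of dimers \cite{Review}. If the scattering length $a$ describes the collisions completely, its equation of state is universal and is known from experiment and quantum Monte Carlo (QMC) calculations \cite{Navon,Carlson}. At narrow, overlapping or optically dressed Feshbach resonances \cite{Chin,Wu}, however, $k\cot\delta(k)$ can vary on the scale of the Fermi momentum. The energy is then a functional of the whole phase shift.

Hu \emph{et al.} \cite{Hu} formulated this problem by giving Kaplan's dimer field \cite{Kaplan} a kinetic function $F(E)$ that reproduces the phase shift. They computed the energy with Gaussian pair fluctuations, an approximation that has no error estimate at strong coupling. The exact information available is differential. Tan's adiabatic theorem gives the derivative of the energy with respect to $1/a$ \cite{Tan}. Werner and Castin obtained the derivative with respect to the effective range $r_e$ at $r_e=0$ \cite{WC}, and related identities hold for a single closed channel \cite{BKP,Emmons}. More recently, Goto proved the stability of the zero-range gas \cite{Goto}, and Beane \emph{et al.} built separable potentials that match the effective-range expansion order by order \cite{Beane}. These results do not compare the exact energies belonging to two general phase shifts. Nor do they say how far finitely many scattering parameters constrain the energy.

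In this work we answer both questions for the theory of Ref.~\cite{Hu}, whenever it derives from a Hamiltonian. We prove a sum rule for \emph{finite} changes of $F$, Eq.~(\ref{sum}), which implies that the grand potential is a monotone functional of $F$. Monotonicity then turns the effective-range expansion into the \emph{best possible} two-sided bounds on the exact many-body energy, Eq.~(\ref{main}). No expansion in the coupling, the density or the range is made.

Our tools are classical: the pull-through formula \cite{BFS} and the Markov inequalities for Gaussian quadrature \cite{Gautschi}. Quadrature has been used to bound errors in the dynamics of open systems \cite{Woods}, and comparison results are known for polaron models \cite{Miyao}. The new step is an ordering principle that needs neither a positive path measure nor an ordering of the closed-channel spectral densities.

Section~\ref{s2} puts the theory in Hamiltonian form, and Sec.~\ref{s3} proves the sum rule and the ordering. The optimal bounds follow in Sec.~\ref{s4}. Section~\ref{s5} treats the gas near unitarity, and Sec.~\ref{s6} collects the conclusions. Convergence is proved in the Appendix.

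\section{Effective Hamiltonian}\label{s2}

With $\hbar=1$, the Lagrangian of Ref.~\cite{Hu} is
\begin{align}
{\cal L}={}&\sum_\sigma\psi_\sigma^\dagger\hat K_{\rm F}\psi_\sigma
+\phi^\dagger[F(\hat K_{\rm B})-{\cal D}]\phi\nonumber\\
&-(\phi^\dagger\psi_\downarrow\psi_\uparrow+{\rm h.c.}),\label{L}
\end{align}
where $\hat K_{\rm F}=i\partial_t+\mu+\nabla^2/2m$ and $\hat K_{\rm B}=i\partial_t+2\mu+\nabla^2/4m$. Here $F$ is the renormalized kinetic function and ${\cal D}$ is the counterterm. In three dimensions (3D),
\begin{equation}
F(E)=-\frac{m}{4\pi}k\cot\delta(k)=\sum_{j\ge0}c_jE^j,\label{ERE}
\end{equation}
with $E=k^2/m$, $c_0=m/4\pi a$ and $c_1=-m^2r_e/8\pi$. In two dimensions (2D), $\pi\cot\delta=\ln(E/\varepsilon_{\rm 2D})-4\pi F(E)/m$.

We regularize on a periodic $d$-dimensional lattice of spacing $\ell$ and volume $V$. The dispersions $\varepsilon_{\bf k}=\varepsilon_{-\bf k}$ and $\omega_{\bf q}\ge\omega_{\bf 0}=0$ reduce to $k^2/2m$ and $q^2/4m$ as $\ell\to0$. The counterterm is the Brillouin-zone integral of $1/2\varepsilon_{\bf k}$ in 3D and of $1/(2\varepsilon_{\bf k}+\varepsilon_{\rm 2D})$ in 2D. The inequalities below are proved for each $V$ and $\ell$, so they carry over to any thermodynamic or continuum limit.

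We call $F$ \emph{admissible} if it is a Nevanlinna function (analytic with ${\rm Im}\,F\ge0$ for ${\rm Im}\,E>0$) that is real and analytic on a half line $E<E_*$. Such a function is nondecreasing and convex there. We always take $2\mu<E_*$, and $\ell$ so small that ${\cal D}>F(2\mu)$.

Integrating out $\phi$ leaves the energy-dependent attraction
\begin{equation}
W(E)=\frac{1}{{\cal D}-F(E)}.
\end{equation}
This is again a Nevanlinna function, and it is positive and bounded for $E\le2\mu$. For rational $F$ it therefore has the form
\begin{equation}
W(E)=U+\sum_j\frac{g_j^2}{\nu_j-E},\quad U\ge0,\quad\nu_j>2\mu.\label{W}
\end{equation}
The same attraction is obtained by integrating out the bosons $b_{{\bf q}j}$ of the grand-canonical Hamiltonian
\begin{align}
K={}&K_0-U\sum_{\bf q}P_{\bf q}^\dagger P_{\bf q}
+\sum_{{\bf q},j}t_{{\bf q}j}b_{{\bf q}j}^\dagger b_{{\bf q}j}\nonumber\\
&+\sum_{{\bf q},j}g_j(b_{{\bf q}j}^\dagger P_{\bf q}+P_{\bf q}^\dagger b_{{\bf q}j}).\label{K}
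\end{align}
Here $K_0=\sum_{{\bf k}\sigma}(\varepsilon_{\bf k}-\mu)c_{{\bf k}\sigma}^\dagger c_{{\bf k}\sigma}$, $t_{{\bf q}j}=\nu_j-2\mu+\omega_{\bf q}>0$, and $P_{\bf q}=V^{-1/2}\sum_{\bf k}c_{{\bf q}-{\bf k}\downarrow}c_{{\bf k}\uparrow}$. The zero-temperature grand potential $\Omega[F]$ is the lowest eigenvalue of $K$ divided by $V$.

Conversely, every interacting Hamiltonian (\ref{K}) defines an admissible $F={\cal D}-1/W$. The class thus contains the zero-range and two-channel models and contact resonances with any number of closed channels. These are the zero-range potentials with internal structure of Ref.~\cite{Pavlov}. It excludes $r_e>0$, in agreement with the Wigner bound \cite{Phillips}. It also excludes polynomials of degree two or more, for which $W$ has ghost or complex poles.

The Hamiltonian conserves $N=N_{\rm F}+2N_{\rm B}$, and each sector of fixed $N$ is finite dimensional. Completing the square with half of the boson energy gives $K\ge\frac12(\min t_{{\bf q}j})N_{\rm B}-{\rm const}$. Only finitely many sectors can therefore contain a ground state.

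\section{Many-Body Theory}\label{s3}

Let $\Psi$ be a normalized ground state of $K$, and let $|r\rangle$ be the eigenstates of $K-V\Omega$, with eigenvalues $\kappa_r\ge0$. We define the pair-removal measure
\begin{equation}
A(dE)=\frac1V\sum_{{\bf q},r}|\langle r|P_{\bf q}|\Psi\rangle|^2\,
\delta(E-2\mu+\omega_{\bf q}+\kappa_r)\,dE.\label{A}
\end{equation}
Its variable $E$ is the energy of the removed pair in its own center-of-mass frame. The measure is positive and is supported on $E\le2\mu$. Since $\sum_{\bf q}P_{\bf q}^\dagger P_{\bf q}=\ell^{-d}\sum_xn_{x\uparrow}n_{x\downarrow}$, its mass is at most $\ell^{-2d}$.

The commutator $[K,b_{{\bf q}j}]=-t_{{\bf q}j}b_{{\bf q}j}-g_jP_{\bf q}$ gives the pull-through formula
\begin{equation}
b_{{\bf q}j}\Psi=-g_j(K-V\Omega+t_{{\bf q}j})^{-1}P_{\bf q}\Psi.
\end{equation}
On the support of the delta function in Eq.~(\ref{A}) we have $\kappa_r+t_{{\bf q}j}=\nu_j-E$. Hence
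\begin{align}
\frac1V\sum_{\bf q}\langle P_{\bf q}^\dagger b_{{\bf q}j}\rangle&=-g_j\int\frac{A(dE)}{\nu_j-E},\label{Pb}\\
\frac1V\sum_{\bf q}\langle b_{{\bf q}j}^\dagger b_{{\bf q}j}\rangle&=g_j^2\int\frac{A(dE)}{(\nu_j-E)^2}.
\end{align}
Inserting these in the Hellmann-Feynman theorem, we find for any variation of $U$, $g_j$ and $\nu_j$
\begin{align}
\delta\Omega&=-\int A(dE)\Big[\delta U+\sum_j\Big(\frac{2g_j\delta g_j}{\nu_j-E}
-\frac{g_j^2\delta\nu_j}{(\nu_j-E)^2}\Big)\Big]\nonumber\\
&=-\int A(dE)\,\delta W(E).\label{diff}
\end{align}

Now let $F_1$ and $F_2$ be two rational admissible functions, with unrelated poles. Couple the fermions to \emph{both} sets of bosons, with couplings $g^{(1)}_j\cos\theta$ and $g^{(2)}_j\sin\theta$, and take $U=U_1\cos^2\theta+U_2\sin^2\theta$. The resulting attraction is
\begin{equation}
W_\lambda=(1-\lambda)W_1+\lambda W_2,\qquad\lambda=\sin^2\theta.
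\end{equation}
At either end of the path the decoupled bosons are empty, because their energies are positive. The end values are thus $\Omega[F_1]$ and $\Omega[F_2]$.

Along the path, the relevant sectors form a finite Hermitian matrix that is analytic in $\theta\in[0,\pi/2]$. Its lowest eigenvalue is continuous, and analytic except at finitely many crossings. We may therefore integrate Eq.~(\ref{diff}):
\begin{equation}
\Omega[F_2]-\Omega[F_1]=-\int_0^1d\lambda\int A_\lambda(dE)\,(W_2-W_1).\label{sumW}
\end{equation}
Using $W_2-W_1=W_1W_2(F_2-F_1)$, we arrive at the sum rule
\begin{equation}
\Omega[F_2]-\Omega[F_1]=-\int_{-\infty}^{2\mu}C_{12}(dE)\,[F_2(E)-F_1(E)],\label{sum}
\end{equation}
where $C_{12}=W_1W_2\int_0^1A_\lambda\,d\lambda$ is a \emph{positive} measure. This proves the ordering principle:
\begin{equation}
F_1\le F_2\ \text{on}\ (-\infty,2\mu]\quad\Longrightarrow\quad\Omega[F_1]\ge\Omega[F_2].\label{order}
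\end{equation}

For a continuum of closed channels, the sum in Eq.~(\ref{W}) becomes an integral over a positive measure in $\nu$. Cutting off its tail and discretizing the rest approximates $W$ uniformly on $(-\infty,2\mu]$. By Eq.~(\ref{sumW}), $|\Omega[F_2]-\Omega[F_1]|\le\ell^{-2d}\sup|W_2-W_1|$. The discretized grand potentials therefore have a unique limit, which defines $\Omega[F]$, and Eq.~(\ref{order}) holds for \emph{all} admissible functions.

The ordering also holds at fixed density $\rho$. In the thermodynamic limit the energy density is ${\cal E}(\rho)=\sup_\mu[\Omega(\mu)+\mu\rho]$. If the hypothesis of Eq.~(\ref{order}) holds at the chemical potential $\mu_2$ of theory 2, then
\begin{equation}
{\cal E}_2(\rho)=\Omega_2(\mu_2)+\mu_2\rho\le\Omega_1(\mu_2)+\mu_2\rho\le{\cal E}_1(\rho).\label{canon}
\end{equation}

The negative energies in Eq.~(\ref{order}) are essential. For example, $c_0+c_1E$ with $c_0,c_1>0$ exceeds the constant $c_0$ at every scattering energy. Yet in 3D it binds the dimer less strongly and gives the higher energy at low density.

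Two elementary bounds will be useful. Let $\Omega_0(f)$ be the exact grand potential of the zero-range gas with constant $F=f$. Completing the square in Eq.~(\ref{K}) gives
\begin{equation}
K\ge K_0-W(2\mu)\sum_{\bf q}P_{\bf q}^\dagger P_{\bf q}.\label{square}
\end{equation}
In the other direction, take any fermion state and put the ${\bf q}=0$ bosons in coherent states of amplitude $-g_j\langle P_{\bf 0}\rangle/t_{{\bf 0}j}$. For every real $\Delta$,
\begin{align}
\langle K\rangle&\le\langle K_0\rangle-W(2\mu)|\langle P_{\bf 0}\rangle|^2\nonumber\\
&\le\langle K_0-\sqrt V\Delta(P_{\bf 0}+P_{\bf 0}^\dagger)\rangle+V\Delta^2[{\cal D}-F(2\mu)].
\end{align}
The minimum of the last line is $V\Omega_{\rm MF}$, the mean-field result of Ref.~\cite{Hu}. Let $F_{\rm t}\le F$ be the tangent to $F$ at $E=2\mu$, which defines a two-channel model. Together with Eq.~(\ref{order}), these bounds give
\begin{equation}
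\Omega_0\big(F(2\mu)\big)\le\Omega[F]\le\Omega[F_{\rm t}]\le\Omega_{\rm MF}.\label{sandwich}
\end{equation}
The left member is the measured universal equation of state, taken in 3D at $1/a=4\pi F(2\mu)/m$.

Finally, the mass of $C_{12}$ can be bounded by zero-range quantities. Put $f=\max_iF_i(2\mu)$ and $W_f=1/({\cal D}-f)$. For $0<h<{\cal D}-f$, let $\eta=W_{f+h}-W_f\ge hW_f^2$. By Eq.~(\ref{square}),
\begin{equation}
K_\lambda-\eta\sum_{\bf q}P_{\bf q}^\dagger P_{\bf q}\ge V\Omega_0(f+h).
\end{equation}
Take the expectation value in the ground state of $K_\lambda$, whose grand potential is at most that of the free gas, $\Omega_{\rm FG}$. This gives $\eta\int A_\lambda\le\Omega_{\rm FG}-\Omega_0(f+h)$. Since $W_1W_2\le W_f^2$, we obtain
\begin{align}
|\Omega[F_2]-\Omega[F_1]|&\le M\sup_{E\le2\mu}|F_2-F_1|,\label{Lip}\\
M&=[\Omega_{\rm FG}-\Omega_0(f+h)]/h.\nonumber
\end{align}
The constant $M$ remains finite as $V\to\infty$ and $\ell\to0$ if the pressure of the zero-range gas does.

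\section{Effective-Range Dependence}\label{s4}

We now suppose that only $c_0,\dots,c_{2n+1}$ are known, together with a number $E_*>0$ below which $F$ is regular. (If $F$ is singular at negative energy, the expansion point is simply shifted below the singularity.) With $x$ the inverse energy of a singularity, the Nevanlinna representation reads
\begin{equation}
F(E)=c_0+\int_0^{1/E_*}\sigma(dx)\,\frac{E}{1-Ex}.\label{rep}
\end{equation}
Here $\sigma$ is a finite positive measure with moments $\int x^j\sigma(dx)=c_{j+1}$.

Let $\sigma_n^-$ and $\sigma_n^+$ be the Gauss-Radau rules for $\sigma$ \cite{Gautschi}. They are the positive measures that reproduce its moments of order $0,\dots,2n$ with $n$ free nodes in $[0,1/E_*]$ and one fixed node. The fixed node is $x_{\rm f}=0$ for $\sigma_n^-$ and $x_{\rm f}=1/E_*$ for $\sigma_n^+$. If $\sigma$ is supported on $x_{\rm f}$ and at most $n$ other points, the rule is $\sigma$ itself.

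Substituting $\sigma_n^\pm$ in Eq.~(\ref{rep}) defines rational admissible functions $F_n^\pm$ that depend only on the given data. The first few are
\begin{align}
F_0^-&=c_0+c_1E,\qquad F_0^+=c_0+\frac{c_1E}{1-E/E_*},\nonumber\\
F_1^-&=c_0+c_1E+\frac{c_2E^2}{1-c_3E/c_2}.\label{low}
\end{align}

To compare them with $F$, set $u(x)=E/(1-Ex)$. Let $p(x)$ be the polynomial of degree $2n$ that matches $u$ at $x_{\rm f}$ and matches both $u$ and $u'$ at the free nodes $x_i$. The Hermite remainder formula gives
\begin{equation}
u(x)-p(x)=\frac{E^{2n+2}\,(x-x_{\rm f})}{(1-E\tilde x)^{2n+2}}\prod_{i=1}^n(x-x_i)^2
\end{equation}
for some $\tilde x\in[0,1/E_*]$. The rule integrates $p$ exactly, and $u=p$ at its nodes, so $F-F_n^\pm=\int(u-p)\,\sigma(dx)$. The power of $E$ is even, so the sign is that of $x-x_{\rm f}$ on \emph{both} sides of the scattering threshold:
\begin{equation}
F_n^-(E)\le F(E)\le F_n^+(E)\qquad(E<E_*).
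\end{equation}
The ordering principle now yields the main result. \emph{For every admissible $F$ with the given data, in 2D and 3D, and for all $2\mu<E_*$,}
\begin{equation}
\Omega[F_n^+]\le\Omega[F]\le\Omega[F_n^-].\label{main}
\end{equation}
By Eq.~(\ref{canon}), the same inequalities hold for the energy at fixed density, provided that the chemical potentials lie below $E_*/2$. The bounds have three further properties.

(i) \emph{They are optimal.} The functions $F_n^\pm$ are themselves admissible and have the given data. No tighter bound can therefore be deduced from these data.

(ii) \emph{They are nested.} Applying Eq.~(\ref{main}) with $F=F_{n+1}^\pm$ shows that each interval contains the next. For finitely many closed channels, the two bounds coincide after finitely many steps.

(iii) \emph{They converge.} At fixed $\ell$, the width of the interval is $O(1/n)$ uniformly in $V$, for every admissible $F$. If the singularities of $F$ lie in a bounded band and its two high-energy constants are also supplied, the corresponding bounds converge geometrically, uniformly in both $V$ and $\ell$. Both statements are proved in the Appendix.

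The case $n=0$ settles the sign of the error in the truncation $F\simeq c_0+c_1E$ of Ref.~\cite{Hu}. Among all admissible interactions with $E_*>0$ and the same $a$ and $r_e$, the two-channel model has the \emph{highest} ground-state energy. The higher coefficients can only lower it, and by no more than the passage to the one-pole function $F_0^+$. They should be included through $F_n^\pm$, since adding them term by term leaves the admissible class.

The ordering also constrains the two-channel curve itself. Consider the 3D continuum gas on resonance, $F=c_1E$, and write ${\cal E}/{\cal E}_{\rm FG}=X(y)$ with $y=k_{\rm F}|r_e|$. Here $\mu\ge0$ at nonzero density. Indeed, for $\mu<0$ the left member of Eq.~(\ref{sandwich}) refers to a negative scattering length, where the zero-range Hamiltonian is nonnegative \cite{Goto}.

The operator $K$ is fixed by $K_0$ and by the function $s\mapsto F(2\mu-s)=2\mu c_1-c_1s$. For $\alpha>1$, the replacement $(\mu,c_1)\to(\mu/\alpha,\alpha c_1)$ raises $K_0$ and lowers this function on $s\ge0$. Both changes raise $\Omega$, so the Legendre transform gives ${\cal E}(\alpha\rho,\alpha c_1)\ge{\cal E}(\rho,c_1)$. Dimensional analysis turns this into $\alpha^{5/3}X(\alpha^{4/3}y)\ge X(y)$, that is,
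\begin{equation}
y^{5/4}X(y)\ \text{is nondecreasing for all}\ y>0.
\end{equation}

\section{Non-universal Thermodynamics near Unitarity}\label{s5}

For small variations, the sum rule becomes
\begin{equation}
\delta\Omega=-\int C(dE)\,\delta F(E),\qquad C=W^2A.\label{lin}
\end{equation}
The measure $C$ is an energy-resolved contact. Its mass is Tan's contact density divided by $m^2$, and its first moment gives the relation of Werner and Castin \cite{WC}. Mean-field theory concentrates it at $E=2\mu$.

At unitarity in 3D, the terms linear in the scattering parameters are
\begin{equation}
\frac{\cal E}{{\cal E}_{\rm FG}}=\xi-\frac{\zeta_a}{k_{\rm F}a}+\zeta k_{\rm F}r_e+\zeta_2k_{\rm F}^3v_2+\cdots,
\end{equation}
where $v_2$ is the coefficient of $k^4$ in $k\cot\delta$. Let $\langle\cdot\rangle_C$ denote the average over the normalized measure $C$, with $k^2=mE$. To first order in $F$, Eq.~(\ref{lin}) reads
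\begin{equation}
{\cal E}/{\cal E}_{\rm FG}-\xi=\zeta_a\langle k\cot\delta\rangle_C/k_{\rm F}.
\end{equation}
Comparing the two expressions gives $\langle k^2\rangle_C=2\zeta k_{\rm F}^2/\zeta_a$. The Cauchy-Schwarz inequality then bounds the shape coefficient from below, $\zeta_2\ge4\zeta^2/\zeta_a$.

The support of $C$ ends at or below $k^2=2m\mu=\xi k_{\rm F}^2$. For admissible $F$, the function $k\cot\delta$ is nonincreasing and concave in $k^2$. Its average therefore lies between its value at this edge and, by Jensen's inequality, its value at $\langle k^2\rangle_C$. Consequently, \emph{to first order in $F$ and for any admissible shape},
\begin{equation}
\frac{\cal E}{{\cal E}_{\rm FG}}=\xi+\zeta_a\frac{\bar k\cot\delta(\bar k)}{k_{\rm F}},\qquad
\frac{2\zeta}{\zeta_a}\le\frac{\bar k^2}{k_{\rm F}^2}\le\xi.\label{window}
\end{equation}
The published QMC values $\xi=0.372(5)$ \cite{Carlson}, $\zeta_a\simeq0.90$ \cite{Gandolfi} and $\zeta=0.127(4)$ \cite{Forbes} give $0.53\lesssim\bar k/k_{\rm F}\lesssim0.61$ and $\zeta_2\gtrsim0.07$. With the smaller estimate $\zeta=0.087(1)$ \cite{Conduit}, the lower end of the window is $0.44$ and $\zeta_2\gtrsim0.03$. The leading non-universal shift can thus be read off the phase shift, without a new many-body calculation.

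As a nonperturbative example, consider the dark-state scheme \cite{Wu} proposed in Ref.~\cite{Hu}. On resonance,
\begin{equation}
F(E)=\frac{m}{4\pi a_{\rm bg}}\frac{w(E)}{w(E)+\gamma B_\Delta},\qquad w=E-\Sigma(E).
\end{equation}
Here $a_{\rm bg}$ is the background scattering length, $\gamma B_\Delta$ is the resonance width in energy units, with $a_{\rm bg}\gamma B_\Delta>0$, and $\Sigma$ is the optical Stark shift.

We neglect losses and eliminate the excited molecular state at large detuning. We choose the sign of the detuning so that the light shifts $s_1,s_2$ of the two remaining molecular states are positive. Then
\begin{equation}
w(E)=E+\frac{s_1E}{s_2-E}
\end{equation}
is a Nevanlinna function. For $a_{\rm bg}<0$, as in $^6$Li, $F$ is a positive multiple of $w/(1-w/|\gamma B_\Delta|)$. It is therefore admissible, and $E_*$ is the root of $w(E)=|\gamma B_\Delta|$ in $(0,s_2)$.

Equation~(\ref{main}) then applies at any laser intensity. The exact energy lies on or below the two-channel curve with the same $k_{\rm F}r_e$, and on or above that of $F_0^+$. For $a_{\rm bg}>0$, as in $^{40}$K, $F$ has a pole at negative energy, associated with a deeper bound state. The resonant gas is then metastable, and our ground-state results do not apply to that branch.

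\section{Summary}\label{s6}

We have shown that the exact ground-state energy of the theory (\ref{L}) is a monotone functional of the phase-shift function below $2\mu$. Finitely many effective-range coefficients confine it to an optimal interval, whose ends are the energies of explicit models with finitely many channels. These statements hold at any coupling and do not rely on the Gaussian approximation.

The proof of Eq.~(\ref{sumW}) uses only that the fermionic Hilbert space is finite dimensional, that $K_0$ conserves particle number, and that $P_{\bf q}$ removes two particles. The ordering therefore survives spin or mass imbalance, with $2\mu\to\mu_\uparrow+\mu_\downarrow$, and the addition of any further fixed interaction. It also survives a form factor in $P_{\bf q}$, which is how a positive effective range can be realized \cite{Beane}. In that case it compares attractions $W$ at a fixed form factor, rather than arbitrary phase shifts.

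The results concern zero temperature, and they do not provide new values of $\xi$ or $\zeta$. We have not proved that the continuum limit exists for general $F$. Its existence is assumed where we use dimensional analysis or QMC constants. Whether the bounds converge uniformly in $\ell$ from threshold data alone remains open.

\appendix
\section{Convergence of the bounds}

\emph{Fixed lattice spacing.} Let $L=2n+1$, let $T_L$ be the Chebyshev polynomial, and put $z(x)=2E_*x-1$. For $E\ne0$,
\begin{equation}
u(x)\left[1-\frac{T_L(z(x))}{T_L(z(1/E))}\right]
\end{equation}
is a polynomial of degree $2n$ in $x$. Both rules $\sigma_n^\pm$ integrate it exactly, and both have mass $c_1$. Hence
\begin{equation}
F_n^+-F_n^-\le\frac{2c_1\max_x|u(x)|}{|T_L(2E_*/E-1)|}.\label{cheb}
\end{equation}
We use $T_L(1+2v)\ge2L^2v$, with $v=E_*/|E|$ for $E<0$ and $v=E_*/E-1$ for $E>0$. For all $E\le2\mu$ this gives
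\begin{equation}
F_n^+-F_n^-\le\frac{\Gamma E^2}{L^2},\qquad\Gamma=\frac{c_1E_*}{[E_*-\max(2\mu,0)]^2}.
\end{equation}
With $f=F_0^+(2\mu)$, the corresponding attractions therefore satisfy
\begin{equation}
W_n^+-W_n^-\le\min\Big\{W_f,\frac{W_f^2\Gamma E^2}{L^2}\Big\}
\le\frac{W_f^{3/2}\Gamma^{1/2}|E|}{L}.\label{Wgap}
\end{equation}

It remains to bound the first moment of $A_\lambda$. From Eq.~(\ref{A}),
\begin{equation}
\int(2\mu-E)A(dE)=\frac1V\sum_{\bf q}\big\langle\omega_{\bf q}P_{\bf q}^\dagger P_{\bf q}+P_{\bf q}^\dagger[K,P_{\bf q}]\big\rangle.
\end{equation}
The on-site pair operator $p_x=c_{x\downarrow}c_{x\uparrow}$ obeys $p_x^\dagger[p_x^\dagger,p_x]=-p_x^\dagger$, so
\begin{equation}
\sum_{\bf q}P_{\bf q}^\dagger[P_{{\bf q}'}^\dagger,P_{\bf q}]=-\ell^{-d}P_{{\bf q}'}^\dagger.
\end{equation}
With Eq.~(\ref{Pb}), the interaction terms in $K$ thus contribute $\ell^{-d}\int W\,A(dE)$. For the kinetic term we use $\|[K_0,p_x]\|\le2\max|\varepsilon_{\bf k}-\mu|$. Altogether,
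\begin{align}
\int(2\mu-E)A_\lambda(dE)\le{}&\ell^{-2d}\big(\max\omega_{\bf q}\nonumber\\
&+2\max|\varepsilon_{\bf k}-\mu|+\ell^{-d}W_f\big).
\end{align}
This bound is independent of $V$, $n$ and $\lambda$. Equations~(\ref{sumW}) and (\ref{Wgap}) then give $\Omega[F_n^-]-\Omega[F_n^+]=O(1/n)$, uniformly in $V$.

\emph{Uniformity in the lattice spacing.} If the singularities of $F$ lie in a bounded band, Eq.~(\ref{rep}) can be written as
\begin{equation}
F(E)=F_\infty+c_\infty E+\int_{x_-}^{x_+}\frac{\tau(dx)}{1-Ex},
\end{equation}
where $0<x_-<x_+=1/E_*$, $c_\infty=\sigma(\{0\})$ and $\tau=\sigma/x$ on $x>0$. Suppose that $F_\infty$ and $c_\infty$ are known. The moments of $\tau$ are then $\tau_0=c_0-F_\infty$, $\tau_1=c_1-c_\infty$, and $\tau_j=c_j$ for $j\ge2$.

Replace $\tau$ by its $n$-node Gauss rule, or by its $(n+1)$-node Lobatto rule, which has nodes at both endpoints. Each is positive and exact through degree $2n-1$ \cite{Gautschi}. Since $\partial_x^{2n}(1-Ex)^{-1}\ge0$ for $E<E_*$, the Hermite remainder shows that the two rules give admissible functions with $F_n^{\rm G}\le F\le F_n^{\rm L}$. By Eq.~(\ref{order}), their grand potentials enclose $\Omega[F]$.

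Let $z(x)$ now map $[x_-,x_+]$ affinely onto $[-1,1]$. The argument leading to Eq.~(\ref{cheb}) gives
\begin{equation}
F_n^{\rm L}-F_n^{\rm G}\le\frac{2\tau_0\max_x(1-Ex)^{-1}}{T_{2n}(z(1/E))}.
\end{equation}
For $E\le2\mu$, the numerator is bounded and $1/E$ stays a positive distance from $[x_-,x_+]$. Hence $|z(1/E)|\ge z_0$ for some $z_0>1$ independent of $E$. Equation~(\ref{Lip}) finally yields
\begin{equation}
0\le\Omega[F_n^{\rm G}]-\Omega[F_n^{\rm L}]\le\frac{4M\tau_0\,\big(z_0+\sqrt{z_0^2-1}\big)^{-2n}}{1-\max(2\mu,0)/E_*}.
\end{equation}
Here $M$ may be evaluated at $f=F_1^{\rm L}(2\mu)$ for all $n\ge1$. The volume and the lattice spacing enter only through $M$, that is, through the free and zero-range equations of state.

\begin{thebibliography}{99}
\bibitem{Review} S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. \textbf{80}, 1215 (2008).
\bibitem{Navon} N. Navon, S. Nascimb\`ene, F. Chevy, and C. Salomon, Science \textbf{328}, 729 (2010).
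\bibitem{Carlson} J. Carlson, S. Gandolfi, K. E. Schmidt, and S. Zhang, Phys. Rev. A \textbf{84}, 061602(R) (2011).
\bibitem{Chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{Wu} H. Wu and J. E. Thomas, Phys. Rev. Lett. \textbf{108}, 010401 (2012).
\bibitem{Hu} J. Hu, F. Wu, L. He, X.-J. Liu, and H. Hu, arXiv:1907.12527.
\bibitem{Kaplan} D. B. Kaplan, Nucl. Phys. B \textbf{494}, 471 (1997).
\bibitem{Tan} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2971 (2008).
\bibitem{WC} F. Werner and Y. Castin, Phys. Rev. A \textbf{86}, 013626 (2012).
\bibitem{BKP} E. Braaten, D. Kang, and L. Platter, Phys. Rev. A \textbf{78}, 053606 (2008).
\bibitem{Emmons} S. B. Emmons, D. Kang, and L. Platter, arXiv:1604.07509.
\bibitem{Goto} Y. Goto, arXiv:2612.22150, Theorem 1.1.
\bibitem{Beane} S. R. Beane, R. C. Farrell, C. P. Shotwell, and U. van Kolck, arXiv:2610.29077.
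\bibitem{BFS} V. Bach, J. Fr\"ohlich, and I. M. Sigal, Adv. Math. \textbf{137}, 299 (1998).
\bibitem{Gautschi} W. Gautschi, \emph{Orthogonal Polynomials: Computation and Approximation} (Oxford University Press, Oxford, 2004), Sec. 1.4.
\bibitem{Woods} M. P. Woods and M. B. Plenio, J. Math. Phys. \textbf{57}, 022105 (2016).
\bibitem{Miyao} T. Miyao, arXiv:1211.0344; see also \emph{Stochastic ordering in regular polaron models}, arXiv:2612.31571.
\bibitem{Pavlov} B. S. Pavlov, Theor. Math. Phys. \textbf{59}, 544 (1984).
\bibitem{Phillips} D. R. Phillips and T. D. Cohen, Phys. Lett. B \textbf{390}, 7 (1997).
\bibitem{Gandolfi} S. Gandolfi, K. E. Schmidt, and J. Carlson, Phys. Rev. A \textbf{83}, 041601(R) (2011).
\bibitem{Forbes} M. M. Forbes, S. Gandolfi, and A. Gezerlis, Phys. Rev. A \textbf{86}, 053603 (2012).
\bibitem{Conduit} L. M. Schonenberg and G. J. Conduit, Phys. Rev. A \textbf{95}, 013633 (2017).
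\end{thebibliography}

\end{document}
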